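# The largest sets of non-opposite chambers in polar spaces: all fields, and Hermitian spaces of odd rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Beule, Heering, Mattheus and Metsch classified the largest sets of pairwise non-opposite chambers in finite polar spaces of type $e\ge1$, provided that the field is large compared with the rank. We remove the condition on the field and find one exceptional family over $\mathbb F_2$. We also treat the types $e=0$ and $e=1/2$, apart from $H(5,q)$ and finitely many spaces $H(9,q)$. In particular, point-pencils are the only largest intersecting families of generators of $H(2n-1,q)$ for all odd $n\ge7$ and all $q$, and for $n=5$ and large $q$.

## 1. Introduction

Consider a finite classical polar space of rank $n\ge3$ over $\mathbb F_q$ in which each $(n-1)$-space lies in $q^e+1$ generators. Dimensions are vector space dimensions. We have $e=0$ for $Q^+(2n-1,q)$, $e=\frac12$ for $H(2n-1,q)$, $e=1$ for $Q(2n,q)$ and $W(2n-1,q)$, $e=\frac32$ for $H(2n,q)$, and $e=2$ for $Q^-(2n+1,q)$.

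A *chamber* is a flag $C=(C_1<\dots<C_n)$. Flags $C,D$ of the same type $J$ are *opposite* if $C_i^\perp\cap D_i=0$ for all $i\in J$. An *EKR set* is a set of pairwise non-opposite flags of one type. Its *density* is its proportion of all flags of that type. Put
$$[k]=\frac{q^k-1}{q-1},\qquad \kappa=q^{n+e-1},\qquad \mu=\frac1{\kappa+1}.$$
The points of a generator have density $\mu$. So does a *point-pencil*, the set of all generators through a point.

### Previous results

To my knowledge, the best results so far are these.

* De Beule, Mattheus and Metsch [7] proved that EKR sets have density at most $\mu$ if $e\ge1$ or $n$ is even.
* De Beule, Heering, Mattheus and Metsch [6] proved that, for $e\ge1$ and $q$ sufficiently large in terms of $n$, the largest EKR sets of chambers are the sets (P) and (G) below. Heering, Lansdown and Metsch [11] proved an analogue for $\mathbb F_q^{2m}$, also for large $q$. For $(n-1)$-spaces of hyperbolic quadrics, see [13].
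* Pepe, Storme and Vanhove [18] classified the largest intersecting families of generators, except in $H(2n-1,q)$ with $n\ge5$ odd. In that case Metsch's bound [15], which improves [12], exceeds the size of a point-pencil by a factor of about $\sqrt q$. Even the order of magnitude was unknown. This is the first open problem in [6, §7].

### New results

**Theorem 1.** *There is an absolute constant $q_0$ with the following property. Let $e>0$, and exclude the spaces $H(5,q)$, as well as $H(9,q)$ for $q<q_0$. Then every EKR set of chambers has density at most $\mu$. Equality holds exactly for the following sets.*

* **(P)** *$\{C: C_1\le\pi\}$, where $\pi$ is a generator.*
* **(G)** *$\{C: C_n\in\mathcal G\}$, where $\mathcal G$ is an intersecting family of generators of density $\mu$.*
* **(X)** *Only in $Q(2n,2)\cong W(2n-1,2)$: the set $\{C: C_{n-1}\subseteq H,\ C_n\not\subseteq H\}$, where $H$ is a hyperplane section $Q^+(2n-1,2)$.*

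The family (X) shows that the conclusion of the main theorem of [6] fails over $\mathbb F_2$ in every rank. The families $\mathcal G$ in (G) are classified by [18] and the next theorem.

**Theorem 2.** *Let $n\ge7$ be odd, or let $n=5$ and $q\ge q_0$. An intersecting family of generators of $H(2n-1,q)$ has at most $\prod_{i=1}^{n-1}(q^{i-1/2}+1)$ members, with equality only for point-pencils.*

For $e=0$, write $C^+,C^-$ for the generators of the two classes through $C_{n-1}$.

**Theorem 3.** *Let $e=0$, with $n\ge3$ and $q$ arbitrary.*

*(a) An EKR set of flags of type $\{1,\dots,n-1\}$ has density at most $\mu$. Equality holds exactly for the sets $\{C:C_1\le\pi\}$, with $\pi$ a generator, and, if $n$ is even, for the sets $\{C:C^+\in\mathcal G\}$ and $\{C:C^-\in\mathcal G\}$, with $\mathcal G$ a largest intersecting family in the relevant class.*

*(b) For even $n$, the largest EKR sets of chambers arise by choosing two extremal sets $\mathcal F^+,\mathcal F^-$ from (a) independently and extending each $C\in\mathcal F^\pm$ by $C^\pm$. For odd $n$, they arise by fixing the class of $C_n$.*

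**Corollary 4.** *In the spaces of Theorem 1, an EKR set of flags of any nonempty type $J$ has density at most $\mu$. The equality cases are (P) if $1\in J$, (G) if $n\in J$, and (X) if $n-1,n\in J$. In particular, equality is impossible if $1,n\notin J$.*

Section 5 also removes the condition on $q$ from [11].

I do not compute $q_0$, and I do not settle $H(9,q)$ for $q<q_0$ or the chamber problem in $H(5,q)$. In $H(5,q)$ the bound $\mu$ is false: the planes meeting a fixed plane in at least a line outnumber a point-pencil [18].

The spectral framework is that of [3, 7]. Section 6 combines the ratio bound with a moment inequality, a strategy used for linear maps in [8, 14]. Its expansion of moments over self-dual codes is inspired by work on stabilizer states [10].

## 2. Preliminaries

Functions on chambers, or on generators, carry the inner product $\langle f,g\rangle=\mathbb E[fg]$ and the norms $\|f\|_p=(\mathbb E|f|^p)^{1/p}$. We write $\|f\|=\|f\|_2$. Let $\operatorname{Opp}(C)$ be the set of chambers opposite to $C$, and let $Af(C)$ be the average of $f$ over $\operatorname{Opp}(C)$.

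### Buildings

We use the finite thick classical buildings: polar spaces with $e>0$, the buildings $D_n$ of hyperbolic quadrics, and projective spaces. An *$i$-panel* consists of all chambers that agree with a given one except possibly in the vertex of type $i$. Chambers in a common panel are *adjacent*, and the adjacency graph is connected. The opposition involution on types is $i\mapsto i^*$; it is trivial for polar spaces with $e>0$. We use three known facts.

* **(B1)** A flag opposite to a subflag of $C$ lies in a positive number of chambers of $\operatorname{Opp}(C)$. This number depends only on its type.
* **(B2)** If $C,D$ are opposite, each chamber in the $i$-panel of $C$ is opposite to all but exactly one chamber in the $i^*$-panel of $D$, and vice versa.
* **(B3)** $\operatorname{Opp}(C)$ is connected, unless some rank 2 residue is the generalized quadrangle of order $(2,2)$. See [2] for rank 2 and [17, §1] for the reduction to rank 2; see also [1]. Among our buildings, the only exception is $Q(2n,2)\cong W(2n-1,2)$.

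An *additive decomposition* of a function is an expression $c+\sum_i f_i$, where $c$ is constant and $f_i$ has mean zero and depends only on the vertex of type $i$. Such an expression is unique. Indeed, if $\sum_i f_i=0$, then each $f_i$ is constant on every panel, so it vanishes.

### The spectrum

The collinearity graph on points has three eigenvalues: its valency, $q^{n-1}-1$, and $-q^{n+e-2}-1$. Let $U$ be the eigenspace for $q^{n-1}-1$. For a function $a$ on points and a subspace $S$, put $a(S)=\sum_{p\in S}a(p)$.

Let $S$ be a uniformly random $i$-space, and let $\pi_1,\pi_2$ be the probabilities that it contains a given point or a given line, respectively. Expanding the square gives
$$\mathbb E\,a(S)^2=\bigl(\pi_1+(q^{n-1}-1)\pi_2\bigr)\sum_p a(p)^2\qquad(a\in U).\tag{1}$$

The functions on chambers split orthogonally into the isotypic components $M_{\alpha,\beta}$ of the Iwahori–Hecke algebra. Here $\alpha,\beta$ are partitions with $|\alpha|+|\beta|=n$. The operator $A$ acts on $M_{\alpha,\beta}$ as the scalar
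$$(-1)^kq^{-k(n-k+e)-\delta(\alpha)-\delta(\beta)},\qquad k=|\beta|,\quad \delta(\alpha)=\binom{|\alpha|}2-\sum_{(i,j)\in\alpha}(j-i);\tag{2}$$
see [3, 7, 9]. We have $\delta(\alpha)=0$ if $\alpha$ has at most one row, and $\delta(\alpha)\ge|\alpha|$ otherwise.

Two components matter. The component $\mathcal W=M_{\emptyset,(n)}$ consists of the functions of $C_n$ that sum to zero over the generators through each $(n-1)$-space. The reflection component has eigenvalue $-1/\kappa$ and equals
$$\mathcal R=M_{(n-1),(1)}=\Bigl\{C\mapsto\sum_{i=1}^n a_i(C_i):a_i\in U\Bigr\}.$$
This description is known (compare part II of [7]). To see it, recall that $\mathcal R$ is a sum of $n$ copies of the irreducible module $U$ of the isometry group. The $n$ maps $a\mapsto a(C_i)$ are injective by (1), and their images are independent by uniqueness of additive decompositions.

From now on $f$ is the indicator function of an EKR set $\mathcal F$ of chambers, so that $f\cdot Af=0$. Call $\mathcal F$ *sharp* if
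$$\kappa Af=1-f.$$
A sharp set has density $\mu$, and every chamber outside it is opposite to one of its members. By (B2), it follows that

> **(∗)** a sharp set contains none, one, or all of the chambers of each panel.

Suppose that $\mathcal F$ has density $\nu$ and that $f$ involves no eigenvalue below $-1/\kappa$. Then
$$0=\langle f,Af\rangle\ge\nu^2-(\nu-\nu^2)/\kappa.$$
This is the *ratio bound*: $\nu\le\mu$, with equality exactly when $\mathcal F$ is sharp.

Now
$$k(n-k+e)-(n+e-1)=(k-1)(n+e-k-1).\tag{3}$$
So for $e>0$, formula (2) gives two conclusions.

* The ratio bound applies unless $e=\frac12$ and $n$ is odd.
* The $(-1/\kappa)$-eigenspace is $\mathcal R\oplus\mathcal W$ if $e=1$ and $n$ is odd, and is $\mathcal R$ otherwise.

Thus, for $e>0$, every sharp set has an additive decomposition
$$f=\mu+\sum_{i=1}^n f_i,\qquad f_i(C)=a_i(C_i)\text{ with }a_i\in U\text{ for }i<n.\tag{4}$$

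## 3. Reduction to one vertex

**Proposition 5.** *Let $\mathcal F$ be an EKR set of chambers in one of the thick buildings above. Suppose that $\kappa Af=1-f$ for some $\kappa>1$, and that $f$ has an additive decomposition $\mu+\sum_i f_i$, where $\mu=1/(\kappa+1)$.*

*(a) If all sets $\operatorname{Opp}(C)$ are connected, then $f=\mu+f_i$ for some $i=i^*$.*

*(b) In $W(2n-1,2)$, either $f=\mu+f_i$ for some $i\le n-2$, or $f=\mu+f_{n-1}+f_n$.*

*Proof.* (a) Put $F(C)=\sum_i f_i(C)\varepsilon_i$, where the $\varepsilon_i$ are basis vectors, and extend $\varepsilon_i^*=\varepsilon_{i^*}$ linearly. If $C,C'$ lie in an $i$-panel, then
$$F(C)-F(C')=(f(C)-f(C'))\,\varepsilon_i.\tag{5}$$
By (B1), $Af_i$ depends only on the vertex of type $i^*$. Uniqueness of additive decompositions therefore gives $\kappa Af_i=-f_{i^*}$.

Let $C\in\mathcal F$. Since $f$ vanishes on the connected set $\operatorname{Opp}(C)$, equation (5) shows that $F$ is constant there. Hence
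$$F(C)=-\kappa F(E)^*\qquad(C\in\mathcal F,\ E\in\operatorname{Opp}(C)).\tag{6}$$

Suppose that $C\in\mathcal F$ and $C'\notin\mathcal F$ lie in an $i$-panel. Choose $D\in\mathcal F$ opposite to $C'$. By (B2), some $D'$ in the $i^*$-panel of $D$ is opposite to $C$, and so $D'\notin\mathcal F$. Equations (5) and (6) give
$$F(C)=-\kappa\bigl(F(D)^*-\varepsilon_i\bigr),\qquad F(D)^*=-\kappa\bigl(F(C)-\varepsilon_i\bigr).$$
Since $\kappa>1$, these equations force
$$F(C)=(1-\mu)\varepsilon_i,\qquad F(C')=-\mu\varepsilon_i.\tag{7}$$

Such a pair $C,C'$ exists for some $i$; fix this $i$. Consider the chambers at which $F$ is a nonzero multiple of $\varepsilon_i$. A step to an adjacent chamber either preserves $f$, and then preserves $F$ by (5), or changes $f$, and then has type $i$ by (7). In both cases we stay in this set. So the set contains every chamber, and $f_j=0$ for $j\ne i$. Finally, $\kappa Af_{i^*}=-f_i\ne0$ forces $i=i^*$.

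(b) Fix $C\in\mathcal F$ and $j\le n-2$. We claim that $f_j$ is constant on $\operatorname{Opp}(C)$.

Let $x$ be a generator disjoint from $C_n$. The chambers $D\in\operatorname{Opp}(C)$ with $D_n=x$ are the complete flags of $x$ opposite to the flag $(x\cap C_i^\perp)_i$. They form a connected set, by (B3) for projective spaces. By (5), $f_j$ takes a single value $\varphi(x)$ on them.

For a vector $y\in C_n$, let $t_y$ be the symplectic transvection $v\mapsto v+(v,y)y$. These maps commute and fix $C$. They generate a group that is transitive on the generators disjoint from $C_n$, because the matrices $yy^{\mathsf T}$ span all symmetric matrices. So it suffices to show that $\varphi$ is invariant under every $t_y$.

Let $y\notin C_j$. The hyperplane $x\cap y^\perp$ of $x$ does not contain $x\cap C_j^\perp$, so it contains a complement $S$ of $x\cap C_j^\perp$ in $x$. Choose $D\in\operatorname{Opp}(C)$ with $D_j=S$ and $D_n=x$. Since $t_y$ fixes $S$, we get $\varphi(t_yx)=\varphi(x)$.

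Let $0\ne z\in C_j$. Choose a 3-space $Y\le C_n$ with $Y\cap C_j=\langle z\rangle$. Over $\mathbb F_2$ we have $\sum_{y\in Y}yy^{\mathsf T}=0$. So $t_z$ is the product of the six maps $t_y$ with $y\in Y\setminus C_j$. This proves the claim.

Since $f=0$ on $\operatorname{Opp}(C)$, the sum $f_{n-1}+f_n$ is constant there too. The proof of (a) now applies with $\varepsilon_{n-1}$ and $\varepsilon_n$ identified. ∎

## 4. Classification of sharp sets

We begin with an observation. Let $T$ be an $(s+1)$-space, $a$ a function on its points, and $c$ a constant. Suppose that $S\mapsto c+a(S)$ is the indicator of a family of hyperplanes of $T$ that contains none, one, or all members of each pencil.

This family is a subspace of the dual space. So it consists of the hyperplanes containing some $K\le T$, where $K=T$ gives the empty family. With $k=\dim K$, we have
$$a|_T=\begin{cases}\dfrac{1-c}{[s]}&\text{if }k=0,\\[2mm] q^{1-k}\Bigl(1_K-\dfrac{[k-1]}{[s]}\Bigr)-\dfrac c{[s]}&\text{if }k\ge1.\end{cases}\tag{8}$$
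Indeed, the right side has the correct sum over every hyperplane, and the point–hyperplane incidence matrix is invertible.

**Lemma 6.** *Let $2\le s\le n-1$, with $s\le n-2$ if $e=0$. No indicator function with property (∗) has the form $f(C)=\mu+a_s(C_s)$ with $a_s\in U$.*

*Proof.* Put $a=a_s+\mu/[s]$, so that $f(C)=a(C_s)$. Apply (8) with $c=0$. On each $(s+1)$-space $T$, one of two things happens.

1. We have $k\in\{1,s+1\}$. Then $a|_T$ is the indicator of at most one point.
2. We have $k=0$ or $2\le k\le s$. Then each value of $a|_T$ is $1/[s]$, $[s-k+1]/[s]$, or negative. None of these is $0$ or $1$.

The collinearity graph is connected, so the same alternative holds for all $T$.

In the first case, $a$ is the indicator of a nonempty set of pairwise non-collinear points. But the collinearity matrix maps $a$ to $(q^{n-1}-1)a$ plus a positive constant. This is a contradiction at any point of the set.

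In the second case, every $T$ has a hyperplane $S$ with $a(S)=1$. Hence $\mu\ge1/[s+1]$. But $[s+1]<\kappa$ under our hypotheses; for $e=\frac12$ use $q\ge4$. This is again a contradiction. ∎

**Lemma 7.** *The sets (X) are EKR sets of density $\mu$. Every sharp set in $Q(2n,2)$ with $f=\mu+f_{n-1}+f_n$ is of type (G) or (X).*

*Proof.* The proportion of generators contained in a hyperplane section $H$ is $2\mu$, $\mu$ or $0$, according as $H$ is hyperbolic, tangent or elliptic. Since $q=2$ and $e=1$, we have $\mu[n]=1-2\mu$. So (X) has density $(1-2\mu)/[n]=\mu$.

Let $C,D$ belong to (X), with $C_{n-1}$ opposite to $D_{n-1}$. The singular points of $\langle C_{n-1},D_{n-1}\rangle^\perp$ form a conic. It has three points, exactly two of which lie in $H$. Both $C_n$ and $D_n$ contain the third point, so $C,D$ are not opposite.

For the converse, write $f(C)=c(C_n)+a(C_{n-1})$ with $a\in U$. If $a=0$, we have type (G). Assume $a\neq0$.

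By (∗), each generator $x$ has a subspace $K(x)$, of dimension $k(x)$, such that $C\in\mathcal F$ if and only if $K(C_n)\le C_{n-1}$. The density condition is
$$\mathbb E_x\,[n-k(x)]=\mu[n]=1-2\mu.\tag{9}$$
Call $x$ *mixed* if $a|_x$ is not constant. Some generator is mixed. By (8), $x$ is mixed exactly when $1\le k(x)\le n-1$, and then $a|_x$ is a constant plus $2^{1-k(x)}1_{K(x)}$. Consequently,
$$a\text{ nonconstant on }x\cap y\ \Longrightarrow\ k(x)=k(y)\text{ and }K(x)\cap y=K(y)\cap x.\tag{10}$$

*Case 1: some $x$ has $2\le k(x)\le n-2$.* Then $a$ is nonconstant on every hyperplane of $x$. By (10) and connectivity, all generators have the same value of $k$. This contradicts (9).

*Case 2: some $x$ has $k(x)=n-1$.* Let $B$ be the union of the point sets $x\setminus K(x)$ over all such $x$. If $p\in x\setminus K(x)$, then $a$ is nonconstant on every hyperplane of $x$ through $p$, because $n\ge3$. Apply (10) along paths of generators through $p$. Every generator $y\ni p$ then has $k(y)=n-1$ and $p\notin K(y)$.

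So the complement $H$ of $B$ meets each generator $y$ either in all of $y$ or in the hyperplane $K(y)$. Thus $H$ is a geometric hyperplane, that is, a proper subset meeting each line in one or all of its points. Every geometric hyperplane of $Q(2n,2)$ is a hyperplane section [5].

Each generator outside $H$ contributes $1$ to the average in (9). So $H$ contains a proportion at least $2\mu$ of the generators. Therefore $H$ is hyperbolic, and the generators in $H$ contribute nothing. This is (X).

*Case 3: all mixed generators have $k=1$.* Let $K(x)=p$ be a point. By (10), $K(y)=p$ for every generator $y\ni p$. In particular, $\mathcal F$ contains all chambers with $C_1=p$. By (B1), every $D\in\mathcal F$ then has $D_1\le p^\perp$.

A generator $y\not\ni p$ with $k(y)\le1$ would have a hyperplane through $K(y)$ other than $y\cap p^\perp$. This would give a chamber $D\in\mathcal F$ with $D_1\not\le p^\perp$. Hence $k(y)=n$ for all $y\not\ni p$. The density is then $\mu[n-1]/[n]<\mu$, a contradiction. ∎

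**Proposition 8.** *For $e>0$, every sharp set is of type (P), (G) or (X).*

*Proof.* By (4), Proposition 5 and Lemmas 6 and 7, either the set is of type (X), or $f$ depends only on $C_1$ or only on $C_n$. By (B1), the selected points or generators are pairwise non-opposite. Pairwise collinear points lie in a generator, and density $\mu$ forces them to fill it. ∎

Together with the ratio bound, this proves Theorem 1 except when $e=\frac12$ and $n$ is odd. That case is treated in Section 6.

Corollary 4 follows from Theorem 1 by passing to all chambers containing a flag of the given family. The resulting function is constant on $i$-panels for $i\notin J$. So, in the case of equality, its additive decomposition has $f_i=0$ for those $i$.

## 5. Hyperbolic quadrics and projective spaces

*Proof of Theorem 3.* (a) The flags of type $\{1,\dots,n-1\}$ are the chambers of the thick building $D_n$, with vertices $C_1,\dots,C_{n-2},C^+,C^-$. The involution $*$ interchanges the last two types if $n$ is odd, and fixes all types otherwise.

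Regard $f$ as a function on chambers of the polar space that does not depend on the choice of $C_n$. On such functions, $A$ is the opposition operator of $D_n$. Let $\sigma(C)=\pm1$ record the class of $C_n$. Then $\mathcal W=\mathbb R\sigma$ and $f\perp\sigma$. Multiplication by $\sigma$ changes the sign of the last Hecke generator, so $M_{(1),(n-1)}=\sigma\mathcal R$.

By (2) and (3), the least eigenvalue on $\sigma^\perp$ is $-1/\kappa$, and its eigenspace lies in $\mathcal R+\sigma\mathcal R$. So the ratio bound applies. In the case of equality, evaluation at $C_n=C^+$ gives
$$f=\mu+\sum_{i<n}a_i(C_i)+a_n(C^+),\qquad a_i\in U.$$

The functions $1_\pi-\mu$, for generators $\pi$, lie in $U$, and by (1) they span it. Exactly one of $C^+,C^-$ meets $\pi$ in a larger space than $C_{n-1}$ does. Counting points gives
$$|C^+\cap\pi|+|C^-\cap\pi|=(q+1)|C_{n-1}\cap\pi|+1.$$
Hence $a(C^+)+a(C^-)-(q+1)a(C_{n-1})$ is constant for each $a\in U$. So $f$ has an additive decomposition on $D_n$, with $f_i=a_i(C_i)$ for $i\le n-2$.

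By Proposition 5(a) and Lemma 6, $f$ depends only on $C_1$ or, for even $n$, only on one of $C^\pm$. This gives the listed sets, and they all have density $\mu$.

(b) Disjoint generators belong to the same class exactly when $n$ is even. For even $n$, the opposition graph on chambers is therefore two disjoint copies of the graph in (a). For odd $n$, it is regular and bipartite, and it is connected because the eigenvalue $1$ in (2) is simple. Its largest independent sets are then its two parts. ∎

**Projective spaces.** Consider the complete flags of $\mathbb F_q^{2m}$, where $m\ge2$. On the component indexed by a partition $\alpha$ of $2m$, the eigenvalues of $A$ have absolute value $q^{-\delta(\alpha)/2}$ [7]. Among nontrivial components the largest absolute value is $q^{-m}$, attained only for $\alpha=(2m-1,1)$. That component consists of the functions $\sum_i a_i(C_i)$, with $a_i$ mean-zero functions on points.

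The ratio bound with $\kappa=q^m$ is attained by the flags whose $m$-space contains a fixed point. Since $i^*=2m-i$, Proposition 5(a) gives the following. *For every $q$, each largest EKR set of complete flags is $\{C:C_m\in\mathcal G\}$, with $\mathcal G$ a largest intersecting family of $m$-spaces.*

## 6. Hermitian spaces of odd rank

Let $e=\frac12$, let $n\ge5$ be odd, and write $q=b^2$. Then $\kappa=b^{2n-1}$. The ratio bound does not apply, because $\kappa A=-b^{n-1}$ on $\mathcal W$. We show that an EKR set of density $\mu$ has no component in $\mathcal W$.

On the orthogonal complement of $\mathbb R\oplus\mathcal R\oplus\mathcal W$,
$$\text{all eigenvalues of }\kappa A\text{ lie in }[-b^{-n-1},\,b^{-1}].\tag{11}$$
To check this, write (2) as $(-1)^kb^{-E}$ with $E=k(2n-2k+1)+2\delta(\alpha)+2\delta(\beta)$. For $k=0$ we have $E\ge2n$. For even $k\ge2$, concavity gives $E\ge\min(4n-6,3n-3)\ge2n$. For $k=1$, for $3\le k\le n-2$, and for $k=n$, the lower bounds for $E$ are $4n-3$, $\min(6n-15,5n-10)$, and $3n$. All three are at least $3n$.

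### 6.1. A model for $\mathcal W$

Put $d(x,y)=n-\dim(x\cap y)$ for generators $x,y$, and
$$N_t=\prod_{i=1}^t(b^{2i-1}+1),\qquad m_t=\frac{b^{2t}+b}{b+1}.$$
There are $N_n$ generators. The functions on generators split as $V_0\oplus\dots\oplus V_n$, where $V_0=\mathbb R$, $V_1=\{x\mapsto a(x):a\in U\}$ and $V_n=\mathcal W$. The matrix $(\xi^{d(x,y)})$ acts on $V_j$ as
$$\prod_{i=0}^{j-1}(1-\xi b^{2i})\prod_{i=0}^{n-j-1}(1+\xi b^{2i+1}).\tag{12}$$
This is the eigenvalue formula of the dual polar scheme [19, Theorem 4.3.6], summed by the $q$-binomial theorem. It holds in every rank.

For $\xi=-1/b$, expression (12) vanishes if $j<n$, and equals $N_n/m_n$ if $j=n$. So there are unit vectors $v_x$, spanning a Euclidean space, with
$$v_x\cdot v_y=(-b)^{-d(x,y)}.$$
The elements of $\mathcal W$ are exactly the functions
$$g(x)=w\cdot v_x,\qquad\text{and}\qquad\|g\|^2=|w|^2/m_n.$$

Let $1_p$ be the indicator of the pencil of $p$. Let $\Pi_p$ be the orthogonal projection onto the span of $\{v_x:x\ni p\}$. The same formula in rank $n-1$, together with $m_n\le b^2m_{n-1}$, gives
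$$\|1_pg\|^2=\frac{\mu|\Pi_pw|^2}{m_{n-1}}\le\mu b^2\,\frac{|\Pi_pw|^2}{|w|^2}\,\|g\|^2\qquad(w\ne0).\tag{13}$$

### 6.2. Two inequalities

**Lemma 9.** *For $g(x)=w\cdot v_x$ and every integer $t\ge1$, we have $\mathbb E g^{2t}\le N_t\,b^{-2nt}|w|^{2t}$. In particular,*
$$\|g\|_4^2\le b\|g\|^2,\qquad\|g\|_8^2\le\tfrac12b^{15/4}\|g\|^2.$$

*Proof.* Fix a generator $x_0$. The generators disjoint from $x_0$ correspond to the Hermitian $n\times n$ matrices $M$ over $\mathbb F_q$, and $d$ becomes the rank distance [4, §9.5].

Let $\psi$ be a nontrivial additive character of $\mathbb F_b$. Define complex vectors $\chi_M$ by $\chi_M(u)=b^{-n}\psi(u^*Mu)$ for $u\in\mathbb F_q^n$, where $u^*$ is the conjugate transpose. For $c\in\mathbb F_b^\times$ we have $\sum_{z\in\mathbb F_q}\psi(cz^{b+1})=-b$. Diagonalizing $M-M'$ therefore gives
$$\sum_u\chi_M(u)\overline{\chi_{M'}(u)}=(-b)^{-\operatorname{rank}(M-M')}.$$
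So the $\chi_M$ have the same Gram matrix as the corresponding $v_x$. Hence, on these generators,
$$g(M)=b^{-n}\sum_u\omega(u)\psi(u^*Mu)\qquad\text{for some }\omega\text{ with }\sum_u|\omega(u)|^2\le|w|^2.$$
By orthogonality of characters,
$$\mathbb E_M\,g(M)^{2t}\le b^{-2nt}\sum_{XX^*=0}\ \prod_{j=1}^{2t}|\omega(X_j)|,$$
where $X$ runs over $n\times2t$ matrices with columns $X_j$.

If $XX^*=0$, all rows of $X$ lie in one of the $N_t$ maximal totally isotropic subspaces $T$ of the standard Hermitian space $\mathbb F_q^{2t}$. Choose a set $I$ of $t$ coordinates onto which $T$ projects bijectively. Since $T=T^\perp$, no nonzero vector of $T$ is supported in $I$. So $T$ also projects bijectively onto the complementary coordinates.

Split the product into the factors with $j\in I$ and those with $j\notin I$, and apply Cauchy–Schwarz. The matrices with rows in $T$ contribute at most $|w|^{2t}$ to the sum. Summing over $T$ and averaging over $x_0$ proves the first assertion.

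Next, $b^{-2n}|w|^2=\frac{1+1/\kappa}{b+1}\|g\|^2$ and $\kappa\ge b^9$. For $g\ne0$ we obtain
$$\frac{\mathbb Eg^4}{\|g\|^4}\le(b^2-b+1)(1+1/\kappa)^2\le b^2,$$
$$\frac{\mathbb Eg^8}{\|g\|^8}\le b^{15}\,\frac{(1+b^{-3})(1+b^{-5})(1+b^{-7})(1+1/\kappa)^4}{(b+1)^3}\le\frac{1.2}{27}\,b^{15}<\frac{b^{15}}{16}.\qquad∎$$

**Lemma 10.** *If $L\in\mathbb R\oplus\mathcal R$ and $g\in\mathcal W$, then $\|Lg\|\le b^2\|L\|\|g\|$.*

*Proof.* Write $g(x)=w\cdot v_x$; we may assume $w\ne0$.

*Step 1: $L(x)=c+a(x)$ is a function on generators, with $a\in U$.* We prove the more precise bound
$$\|Lg\|^2\le\bigl(b^2+b^2(b^2-b+1)\rho\bigr)\|L\|^2\|g\|^2,\qquad\rho=\frac{\sum_pa(p)^2|\Pi_pw|^2}{|w|^2\sum_pa(p)^2},\tag{14}$$
where $\rho=0$ if $a=0$. Since $\rho\le1$ and $b\ge2$, the factor in parentheses is at most $b^4$.

For $g'\in\mathcal W$, Lemma 9 gives
$$|\langle Lg,g'\rangle|\le\|L\|\|g\|_4\|g'\|_4\le b\|L\|\|g\|\|g'\|.$$
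This bounds the $\mathcal W$-component of $Lg$ and accounts for the first term of (14).

For the other component, let $E_p$ be the orthogonal projection onto the analogue of $\mathcal W$ on the pencil of $p$, with functions extended by zero. Then $E_p(1_pg)=1_pg$. The matrix of $\Theta=\sum_pE_p$ has entries
$$\frac{m_{n-1}}{N_{n-1}}[n-d](-b)^{-d}=\frac{m_{n-1}}{N_{n-1}(b^2-1)}\Bigl(b^{2n}(-b^{-3})^d-(-b^{-1})^d\Bigr),\qquad d=d(x,y).$$
By (12), $\Theta$ vanishes on $V_0,\dots,V_{n-2}$, and its eigenvalue on $V_{n-1}$ is
$$\tau=\frac{b^3+1}{1+b^{5-2n}}.$$
So for any function $r\perp\mathcal W$ on generators, Cauchy–Schwarz and (13) give
$$\langle Lg,r\rangle^2=\Bigl(\sum_pa(p)\langle1_pg,E_pr\rangle\Bigr)^2\le\langle r,\Theta r\rangle\sum_pa(p)^2\|1_pg\|^2\le\tau\|r\|^2\,\mu b^2\rho\|g\|^2\sum_pa(p)^2.$$
Equation (1), with $\pi_1=\mu$ and $\pi_2=\mu/(b^{2n-3}+1)$, reads
$$\mathbb E_x\,a(x)^2=\frac{\mu(b+1)}{1+b^{3-2n}}\sum_pa(p)^2.\tag{15}$$
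Thus $\tau\mu\sum_pa(p)^2\le(b^2-b+1)\|L\|^2$. This proves (14).

*Step 2: general $L=c+\sum_ia_i(C_i)$.* Write $L=\bar L+L'$, where $\bar L=\mathbb E[L\mid C_n]\in V_0\oplus V_1$. Both this decomposition and $Lg=\bar Lg+L'g$ are orthogonal. Step 1 handles $\bar L$, so it remains to treat $L'$.

The group $GL(x)$ is 2-transitive on the points of $x$. Hence, for a random complete flag of $x$ and arbitrary point functions $a,a'$,
$$\operatorname{Cov}\bigl(a(C_i),a'(C_j)\bigr)=\gamma_{ij}\operatorname{Cov}_{p\in x}\bigl(a(p),a'(p)\bigr).$$
The matrix $(\gamma_{ij})$ is positive semidefinite and independent of $x$. Diagonalizing it writes $\mathbb E[L'^2\mid C_n=x]$ as a sum of terms $\operatorname{Var}_{p\in x}a(p)$, for functions $a\in U$ independent of $x$.

For each such $a$, (13) and (15) give
$$\mathbb E_x\bigl[g(x)^2\operatorname{Var}_{p\in x}a(p)\bigr]\le\frac1{[n]}\sum_pa(p)^2\|1_pg\|^2\le\frac{\mu b^2\|g\|^2}{[n]}\sum_pa(p)^2,$$
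$$\mathbb E_x\operatorname{Var}_{p\in x}a(p)\ge\frac\mu{[n]}\Bigl(1-\frac{b+1}{[n]}\Bigr)\sum_pa(p)^2\ge\frac\mu{2[n]}\sum_pa(p)^2.$$
Therefore $\|L'g\|^2\le2b^2\|L'\|^2\|g\|^2\le b^4\|L'\|^2\|g\|^2$. ∎

### 6.3. The component in $\mathcal W$ vanishes

**Proposition 11.** *If $n\ge7$, or if $n=5$ and $b$ is sufficiently large, then every EKR set of chambers of density exactly $\mu$ is sharp.*

*Proof.* Write $f=L+g+r$, where $L\in\mathbb R\oplus\mathcal R$, $g\in\mathcal W$, and $r$ is orthogonal to both spaces. Put $h=f-L=g+r$. Note that $\|L\|^2\le\mu$. Define
$$z=\kappa Af+f-1=-(b^{n-1}-1)g+(1+\kappa A)r.$$
The EKR property gives $fz=0$ pointwise. In particular $\langle f,z\rangle=0$, so
$$\langle r,(1+\kappa A)r\rangle=(b^{n-1}-1)\|g\|^2.$$
By (11), it follows that
$$\|r\|^2\le b^{n-1}\|g\|^2,\qquad\|h\|^2\le(b^{n-1}+1)\|g\|^2.\tag{16}$$
If $g=0$, then $r=0$ and $z=0$, as required. Suppose $g\ne0$.

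The function $\mathbb E[L^2\mid C_n]$ is a linear combination of the functions $1$, $1_p$ and $1_p1_{p'}$. These are orthogonal to $\mathcal W$, since elements of $\mathcal W$ sum to zero over the generators through any subspace of dimension less than $n$. So $\langle L^2,g\rangle=0$. Using $f^2=f$, we obtain the key identity
$$\|g\|^2=\langle f^2-L^2,g\rangle=\langle h,fg\rangle+\langle h,Lg\rangle.\tag{17}$$

**The case $n\ge7$.** Hölder's inequality and Lemma 9 give
$$\|fg\|^2\le\mu^{3/4}\|g\|_8^2\le\tfrac12b^{(9-3n)/2}\|g\|^2\le\tfrac12b^{1-n}\|g\|^2.$$
Since $fz=0$, we may replace $h$ in $\langle h,fg\rangle$ by
$$h-\tfrac45z=\frac{4b^{n-1}+1}5\,g+\frac{1-4\kappa A}5\,r.$$
By (11), $\|(1-4\kappa A)r\|\le\frac{65}{64}\|r\|$. Using (16), we get
$$\langle h,fg\rangle\le\frac{4b^{n-1}+1}5\|fg\|^2+\frac{13}{64}\|r\|\|fg\|\le(0.41+0.15)\|g\|^2.$$
By Lemma 10 and (16),
$$\langle h,Lg\rangle\le\sqrt{(b^{n-1}+1)b^4\mu}\ \|g\|^2\le\sqrt{65/512}\ \|g\|^2\le0.36\,\|g\|^2.$$
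Now (17) gives $\|g\|^2\le0.92\|g\|^2$, a contradiction.

**The case $n=5$.** Suppose there are examples with $g\ne0$ and $b\to\infty$. Asymptotic notation refers to this sequence. We will show that all generators used by $\mathcal F$ lie in a ball of radius 2, which is too small.

*Near equality.* By Lemma 10, $\|Lg\|\le b^{-5/2}\|g\|$. So (16) and (17) give
$$\|fg\|\ge(1-o(1))\,b^{-2}\|g\|.$$
This inequality is homogeneous in $g$. From now on rescale $g=w\cdot v_x$ so that $|w|=1$. Then $\|g\|^2\sim b^{-9}$.

The function $g^2$ lies in the range of the Gram matrix $(b^{-2d(x,y)})$ of the vectors $v_x\otimes v_x$. By (12), this range is $V_0\oplus V_1$. Write $g(x)^2=c+a(x)$ with $a\in U$. Hölder's inequality and Lemmas 10 and 9 give
$$\|fg\|^3\le\mu\|fg^3\|\le\mu\|g^3\|\le\mu b^2\|g^2\|\|g\|\le b^{-6}\|g\|^3.$$
All these inequalities are therefore asymptotic equalities. In particular,
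$$\mathbb E[fg^6]\sim b^{-21},\tag{18}$$
and $\rho\to1$ when (14) is applied with $g^2$ in place of $L$. By Markov's inequality, there is a set $P$ of points that carries a fraction $1-o(1)$ of $\sum_pa(p)^2$ and satisfies $|w-\Pi_pw|=o(1)$ uniformly for $p\in P$.

*The set $P$ spans a generator.* For $p\notin x$, put $x'=\langle p,x\cap p^\perp\rangle$. Then $d(x,y)=d(x',y)+1$ for all $y\ni p$, so
$$\Pi_pv_x=-b^{-1}v_{x'}.\tag{19}$$
If $p'$ is not collinear with $p$, the map $x\mapsto x'$ preserves distances on the pencil of $p'$. Hence $|\Pi_p\Pi_{p'}w|\le1/b$. For large $b$, the points of $P$ are therefore pairwise collinear.

Let $a_P=a1_P$. A fraction $1-o(1)$ of its squared norm lies in $U$, where the collinearity eigenvalue is $b^8-1$. The least collinearity eigenvalue is $-b^7-1$. So the Rayleigh quotient of $a_P$ is at least $(1-o(1))b^8$. It is also at most $|P|-1$. Thus $|P|>[4]$, and $P$ spans a generator $x_0$.

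Choose $p_1,\dots,p_5\in P$ spanning $x_0$. By (19), the product $\Pi_{p_5}\cdots\Pi_{p_1}$ maps every $v_x$ to a multiple of $v_{x_0}$. It moves $w$ by $o(1)$. After a change of sign if necessary, $|w-v_{x_0}|=o(1)$.

*Conclusion.* Put $g_0(x)=(-b)^{-d(x,x_0)}$. Lemma 9 with $t=3$ gives $\|g-g_0\|_6^6=o(b^{-21})$. By (18), $\mathbb E[fg_0^6]\sim b^{-21}$.

There are $\binom5i_qb^{i^2}$ generators at distance $i$ from $x_0$, a proportion $\sim b^{-(5-i)^2}$. Their contribution to $\mathbb Eg_0^6$ is $\sim b^{-21-(i-2)^2}$. So $\mathcal F$ contains a fraction $1-o(1)$ of the chambers $C$ with $d(C_5,x_0)=2$.

Let $D$ be any chamber with $d(D_5,x_0)\ge3$, and choose $C$ uniformly subject to $d(C_5,x_0)=2$. Each of the following events has probability $1-o(1)$, given the preceding ones.

1. The 3-space $Y=C_5\cap x_0$ is disjoint from $D_5\cap x_0$, which has dimension at most 2.
2. In $Y^\perp/Y$, the generator $C_5/Y$ is disjoint from the image of $D_5\cap Y^\perp$. Then $C_5\cap D_5=0$.
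3. The flag chosen inside $C_5$ makes $C$ opposite to $D$.

Hence $D\notin\mathcal F$. So $\mathcal F$ uses at most
$$1+b[5]+b^4\binom52_q=b^{16}+O(b^{14})$$
generators. But density $\mu$ requires at least $\mu N_5=N_4>b^{16}+b^{15}$ generators. This is a contradiction. ∎

### 6.4. Proofs of Theorems 1 and 2

An EKR set of chambers of density at least $\mu$ has a subset of density exactly $\mu$. By Proposition 11 this subset is sharp, hence maximal, hence the whole set. Proposition 8 now completes the proof of Theorem 1. ∎

For Theorem 2, let $\mathcal G$ be an intersecting family of generators and consider $\{C:C_n\in\mathcal G\}$. We get $|\mathcal G|\le\mu N_n=N_{n-1}$, and equality implies $1_{\mathcal G}-\mu\in V_1$. Assume equality. Since the distance matrices act as scalars on $V_1$, each $x\in\mathcal G$ has as many members of $\mathcal G$ at each distance as it would have in a point-pencil.

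In particular, $x$ has $b[n-1]$ neighbours in $\mathcal G$. So at least $[n-1]$ hyperplanes $S$ of $x$ lie in a second member of $\mathcal G$. Each such $S$ meets every $y\in\mathcal G$, because if $S\cap y=0$, only one generator through $S$ meets $y$. These hyperplanes have at most one common point. Therefore all members of $\mathcal G$ at distance $n-1$ from $x$ meet $x$ in the same point $p$.

By the distance count, $\mathcal G$ contains every generator $y$ with $x\cap y=p$. The same argument applies to each such $y$, and gives the same point $p$. The disjointness graph on the generators of $p^\perp/p$ is connected, since the eigenvalue $1$ in (2) is simple. So $\mathcal G$ contains, and hence equals, the pencil of $p$. ∎

## References

1. P. Abramenko, *Twin Buildings and Applications to S-Arithmetic Groups*, Lecture Notes in Math. 1641, Springer, 1996.
2. A. E. Brouwer, The complement of a geometric hyperplane in a generalized polygon is usually connected, in *Finite Geometry and Combinatorics*, LMS Lecture Note Ser. 191, 1993.
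3. A. E. Brouwer, The eigenvalues of oppositeness graphs in buildings of spherical type, *Contemp. Math.* 531 (2010).
4. A. E. Brouwer, A. M. Cohen, A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.
5. A. M. Cohen, E. E. Shult, Affine polar spaces, *Geom. Dedicata* 35 (1990).
6. J. De Beule, P. Heering, S. Mattheus, K. Metsch, The largest sets of non-opposite chambers in spherical buildings of type $B$, arXiv:2505.14322.
7. J. De Beule, S. Mattheus, K. Metsch, An algebraic approach to Erdős–Ko–Rado sets of flags in spherical buildings, arXiv:2007.01104; and part II, by the same authors.
8. D. Ellis, G. Kindler, N. Lifshitz, Forbidden intersection problems for families of linear maps, *Discrete Analysis* (2023).
9. M. Geck, G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford, 2000.
10. D. Gross, S. Nezami, M. Walter, Schur–Weyl duality for the Clifford group with applications, *Comm. Math. Phys.* 385 (2021).
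11. P. Heering, J. Lansdown, K. Metsch, Maximum Erdős–Ko–Rado sets of chambers and their antidesigns in vector-spaces of even dimension, arXiv:2406.00740.
12. F. Ihringer, K. Metsch, On the maximum size of Erdős–Ko–Rado sets in $H(2d+1,q^2)$, *Des. Codes Cryptogr.* 72 (2014).
13. F. Ihringer, K. Metsch, B. Mühlherr, An EKR-theorem for finite buildings of type $D_\ell$, *J. Algebraic Combin.* 47 (2018).
14. E. Kelman, N. Lindzey, O. Sheinfeld, Forbidden intersection theorems for matrix spaces, arXiv:2606.12380.
15. K. Metsch, A note on Erdős–Ko–Rado sets of generators in Hermitian polar spaces, arXiv:1502.05259.
16. K. Metsch, The chromatic number of two families of generalized Kneser graphs related to finite generalized quadrangles and finite projective 3-spaces, *Electron. J. Combin.* 28(3) (2021), P3.2. This treats rank 2. As I recall, the nine-flag analogue of (X) in $Q(4,2)$ appears there.
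17. B. Mühlherr, M. Ronan, Local to global structure in twin buildings, *Invent. Math.* 122 (1995).
18. V. Pepe, L. Storme, F. Vanhove, Theorems of Erdős–Ko–Rado type in polar spaces, *J. Combin. Theory Ser. A* 118 (2011).
19. F. Vanhove, *Incidence Geometry from an Algebraic Graph Theory Point of View*, PhD thesis, Ghent University, 2011.
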